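\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{url, hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\def\pa{PA}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\hat{\widehat}
\newcommand{\parag}[1]{\medbreak\par\noindent{\bf\em#1}}

\title{Unrestricted Prudent Polygons by Area and their Iterated-Logarithm Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A prudent polygon is a square-lattice walk that never steps in the direction of a vertex it has visited, and that ends next to its origin. Beaton, Flajolet and Guttmann found the asymptotic number of \emph{3-sided} prudent polygons of area~$n$. They conjectured that the number of \emph{all} prudent polygons of area~$n$ grows like $2^nn^{1+\log_23}$, with a slightly oscillating amplitude. We prove this conjecture, give the Fourier series of the amplitude, and show that the generating function is non-holonomic. We also determine the corrections, which are not of the predicted form. After division by $2^nn^2$, the counting sequence is described, up to a bounded error, by an alternating sum of terms of orders $n^\gamma$, $(\log n)^\gamma$, $(\log\log n)^\gamma,\ldots$, where $\gamma=\log_2\frac32$. Every iterate of the logarithm occurs, with an explicit periodic coefficient.
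\end{abstract}

\maketitle

\section{\bf Introduction}\label{sec:intro}

Self-avoiding walks and polygons on the square lattice have resisted exact enumeration, and much of what is known rigorously concerns subclasses with a recursive structure. One such subclass consists of the \emph{prudent} walks, which never step in the direction of a vertex already visited. The endpoint of a prudent walk stays on the boundary of its bounding rectangle. Allowing it to use only $k$ sides of this rectangle gives the \emph{$k$-sided} walks, so that $k=4$ is the unrestricted model.

Duchi~\cite{Duchi05} counted 2-sided walks and Bousquet-M\'elou~\cite{Bousquet10} counted 3-sided walks. P\'etr\'elis, Sun and Torri~\cite{PST17} obtained the scaling limit of the uniform unrestricted walk. Prudent \emph{polygons} were studied numerically, by perimeter, in~\cite{GGJD09}. Schwerdtfeger~\cite{Schwerdtfeger10} solved the 2- and 3-sided perimeter problems and gave a recursive construction of the unrestricted class.

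The enumeration by \emph{area} is due to Beaton, Flajolet and Guttmann~\cite{BFG10,BFG11}. Write $\lg=\log_2$. Their main result~\cite[Th.~2]{BFG11} is that the number of 3-sided prudent polygons of area~$n$ satisfies
\begin{equation}\label{three}
\pa^{(3)}_n\sim 2^n\, n^{\lg 3}\sum_{j\in\Z}\kappa_je^{2ij\pi\lg n},\qquad \kappa_0\doteq0.10838,
\end{equation}
with explicit coefficients~$\kappa_j$. For the number $\pa_n$ of unrestricted prudent polygons they derived a system of functional equations, which they left unsolved. From series data they made two predictions~\cite[\S4]{BFG11}:
\begin{itemize}
\item[$(\bf P_1)$] $\pa_n\sim C_4(n)\,2^nn^{1+\lg3}$, where $C_4(n)$ oscillates slightly about a mean close to $0.033$;
\item[$(\bf P_2)$] $\pa_n/n$ has an expansion of the same form as $\pa^{(3)}_n$, so that the relative correction to the leading term is $O(n^{-1}\log n)$.
\end{itemize}
We know of no later work that settles either of them.

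We prove $(\bf P_1)$, disprove $(\bf P_2)$, and find the expansion that replaces it. With $\gamma=\lg\frac32\doteq0.58496$, it reads
\begin{equation}\label{intro}
\frac{\pa_n}{2^nn^2}\sim n^\gamma K(\lg n)-(\lg n)^\gamma\,\Psi(\lg\lg n)+(\lg\lg n)^\gamma\,\Psi(\lg\lg\lg n)-\cdots,
\end{equation}
where $K$ and $\Psi$ are positive, non-constant functions of period~1, with mean values $0.033485\ldots$ and $0.10289\ldots$\,. If the series is continued until the iterated logarithm drops below~2, the error is~$O(1)$.

\parag{Plan and results of the paper.}
Section~\ref{sec:gf} reduces the system of~\cite{BFG11} to one equation. This leads to a series representation of the generating function beyond its circle of convergence, and to its non-holonomy (Theorem~\ref{thm:gf}). Section~\ref{sec:asy} contains the main result, Theorem~\ref{thm:main}, and the precise form of~\eqref{intro}, Theorem~\ref{thm:tower}. Section~\ref{sec:conclu} has some closing remarks.

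Besides the functional equations, we take two ideas from~\cite[\S3]{BFG11}. One is to resum a generating function into fractions with denominators $1-2q+q^k$. The other is to treat $1-2q$ and $q$ as separate quantities near the singularity. The main new point is that two sections of the width--height generating function, taken at the critical value of the area variable, reproduce the singular structure of the area generating function itself. This gives a recurrence linking size~$n$ to size~$\lg n$.

\section{\bf Prudent polygons and their generating function}\label{sec:gf}

\subsection{Definitions and known results.}
Our conventions are those of~\cite{BFG11,Schwerdtfeger10}.

\begin{definition}
A nearest-neighbour walk on $\Z^2$ starting at the origin is \emph{prudent} if none of its steps, prolonged to a half-line, meets an earlier vertex of the walk. A \emph{prudent polygon} is a prudent walk with more than one step that ends at a neighbour of the origin. Its \emph{area} is the number of cells enclosed once the closing edge is added. We let $\pa_n$ be the number of prudent polygons of area~$n$, and $\pa(q)=\sum_n\pa_nq^n$.
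\end{definition}

Throughout, $(a;q)_\infty=\prod_{j\ge0}(1-aq^j)$ and
\[
p=\frac{q}{1-q},\qquad v=1+pq=p+\frac qp,\qquad \varepsilon=1-p,\qquad \sigma_k=p(1-q^k)=q+\cdots+q^k .
\]
At $q=\frac12$ we have $p=1$, $v=\frac32$ and $\varepsilon=0$.

By symmetry, one polygon in eight ends at $(-1,0)$ and is oriented counter-clockwise. These polygons are divided in~\cite[\S2.4]{BFG11} into three types $\mathcal X,\mathcal Y,\mathcal Z$. Each of them arises in exactly one way from the unit square, of type~$\mathcal Y$, by a sequence of the following moves. Here $w$ and $h$ are the width and height before the move.
\begin{center}\small
\begin{tabular}{lll}
\hline\hline
\em Type before & \em Cells added & \em Type after\\
\hline
any & a top row of length $1,\ldots,w$ & $\mathcal X$\\
$\mathcal Y$ or $\mathcal Z$ & a right column of height $1,\ldots,h$ & $\mathcal Y$\\
$\mathcal Z$ & a bottom row of length $1,\ldots,w-1$ & $\mathcal Z$\\
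\hline
any & a top row of length $w+1$ & $\mathcal Y$\\
$\mathcal Y$ or $\mathcal Z$ & a right column of height $h+1$ & $\mathcal Z$\\
\hline\hline
\end{tabular}
\end{center}
We call the first three moves \emph{ordinary}. The last two, which increase both $w$ and $h$ by one, are \emph{corner moves}.

Let $q,x,y$ mark area, width and height; the argument $q$ is left implicit. Let $C(x,y)$ count the polygons of all three types, $B(x,y)$ those of type $\mathcal Y$ or $\mathcal Z$, and $xZ(x,y)$ those of type~$\mathcal Z$. Nested classes of this kind were used by Schwerdtfeger~\cite{Schwerdtfeger10}. In the notation of~\cite{BFG11}, we have $B=Y(q,y,x)+xZ(q,x,y)$ and $C=B+X(q,x,y)$, and the equations of that paper take the following form.

\begin{prop}[{\cite[Prop.~2]{BFG11}}]
One has $\pa(q)=8\,C(1,1)=8q+16q^2+40q^3+96q^4+232q^5+\cdots$, where
\begin{align}
C(x,y)&=B(x,y)+py\,[C(x,y)-C(qx,y)],\label{eqC}\\
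B(x,y)&=qxy+xZ(x,y)+px\,[B(x,y)-B(x,qy)]+qxy\,C(qx,y),\label{eqB}\\
Z(x,y)&=py\,[Z(x,y)-Z(qx,y)]+qy\,B(x,qy).\label{eqZ}
\end{align}
\end{prop}

\subsection{Reduction to a single equation.}
Our basic object is the power series
\[
b(x,y):=\frac{B(x,y)}{xy},
\]
whose coefficients are nonnegative.

\begin{lemma}\label{lem:conv}
The series $B,C,Z$ and $b$ converge absolutely, and are analytic in $(q,x,y)$, in the domain
\begin{equation}\label{domain}
|q|<1,\qquad |qx|<1-|q|,\qquad |qy|<1-|q|.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound $C$ for positive $q,x,y$ with $q<1$, $px<1$ and $py<1$. Summed over its possible lengths, an ordinary row has weight at most $py$, and an ordinary column has weight at most $px$. A run of ordinary moves consists of bottom rows, then columns, then top rows. The total weight of the runs that can follow a given polygon is therefore at most $M=(1-px)^{-1}(1-py)^{-2}$. The $j$th corner move is applied to a polygon with $w,h\ge j$, so each of its two kinds has weight at most $q^{j+1}xy$. Hence
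\[
C(x,y)\le qxyM\sum_{m\ge0}(2xyM)^mq^{m(m+3)/2}<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:scalar}
The series $b$ satisfies
\begin{equation}\label{scalar}
(1-px)(1-py)\,b(x,y)+py(1-vqx)\,b(qx,y)+pqx(1-vy)\,b(x,qy)+p^2q^2xy\,b(qx,qy)=q.
\end{equation}
Moreover, for $|q|<\frac12$,
\begin{equation}\label{PAb}
\frac{\varepsilon^3}{8}\pa(q)=p^2\Big[q-p(1-vq)b(q,1)+p^2q^2\big(b(1,q)-b(q,q)\big)\Big]
+p\varepsilon\Big[\varepsilon+p^2q\,b(1,q)-\frac pq Z(q,1)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Consider the operator $\mathcal Lf(x,y)=(1-py)f(x,y)+pyf(qx,y)$. It fixes constants, and it commutes with the substitution $x\mapsto qx$ and with multiplication by functions of~$y$. Equations~\eqref{eqC} and~\eqref{eqZ} say that $\mathcal LC=B$ and $\mathcal LZ=qyB(x,qy)$. Equation~\eqref{eqB}, divided by $xy$, is
\[
(1-px)\,b(x,y)+pqx\,b(x,qy)=q+y^{-1}Z(x,y)+qC(qx,y).
\]
Apply $\mathcal L$ to both sides. The right side becomes $q+q^2xy\,[b(x,qy)+b(qx,y)]$. Collecting terms and using $p^2+q=pv$ gives~\eqref{scalar}.

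At $x=y=1$, equation~\eqref{scalar} shows that the first bracket in~\eqref{PAb} equals $\varepsilon^2b(1,1)$, while \eqref{eqC}--\eqref{eqZ} become
\begin{gather*}
\varepsilon C(1,1)=b(1,1)-pC(q,1),\qquad qC(q,1)=\varepsilon b(1,1)+pq\,b(1,q)-q-Z(1,1),\\
\varepsilon Z(1,1)=q^2b(1,q)-pZ(q,1).
\end{gather*}
Eliminating $C(q,1)$ and $Z(1,1)$, and using $1-p\varepsilon/q=p^2$, we obtain~\eqref{PAb}.
\end{proof}

\subsection{Resummation.}
By Lemma~\ref{lem:conv}, $b(q,q)$ is analytic at $q=\frac12$. The other three series in~\eqref{PAb} reach the boundary of~\eqref{domain} there, and we now express them through values of $b$ at interior points. Put
\[
\phi(u):=\frac{(pqu;q)_\infty\,(vq;q)_\infty}{(vqu;q)_\infty\,(pq;q)_\infty},
\qquad\hbox{so that}\quad \phi(1)=1,\quad (1-vqu)\phi(u)=(1-pqu)\phi(qu).
\]
Define $r_k(x)$ and $s_k(y)$ by
\begin{align}
R(x,u)=\sum_{k\ge0}r_k(x)u^k&:=\frac{u\,\phi(u)}{1-vu}\Big[q-pu(1-vqx)\,b(qx,u)-p^2q^2xu\,b(qx,qu)\Big],\label{defR}\\
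S(y,u)=\sum_{k\ge0}s_k(y)u^k&:=\phi(u)\Big[q-pqu(1-vy)\,b(u,qy)-p^2q^2uy\,b(qu,qy)\Big].\label{defS}
\end{align}
For $|q|\le0.56$ we have $|p|\le p(0.56)<v(0.56)$ and $|v|\le v(0.56)<1/0.58$. In that range the functions $\phi(u)$ and $1/(1-vu)$ are analytic for $|u|\le0.58$, and such a $u$ satisfies $|qu|<1-|q|$.

\begin{lemma}\label{lem:resum}
For $(q,x,y)$ in the domain~\eqref{domain} with $|q|\le\frac12$,
\begin{equation}\label{resum}
q\,b(x,q)=\sum_{k\ge0}\frac{r_k(x)\,q^k}{1-x\sigma_k},\qquad
(1-vq)\,b(q,y)=\sum_{k\ge0}\frac{s_k(y)\,q^k}{1-y\sigma_k}.
\end{equation}
For $|q|<\frac12$,
\begin{equation}\label{resumZ}
Z(q,1)=\sum_{k\ge0}\frac{q^k}{1-\sigma_k}\,[u^k]\big(q^2u\,b(u,q)\big).
\end{equation}
\end{lemma}

\begin{proof}
The functions
\[
F(u)=\frac{u(1-pu)\phi(u)}{1-vu}\,b(x,u),\qquad G(u)=(1-pu)\phi(u)\,b(u,y)
\]
are analytic for $|u|\le0.58$. The functional equation of $\phi$ gives
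\[
F(qu)=qu\,\phi(u)\,b(x,qu),\qquad G(qu)=(1-vqu)\phi(u)\,b(qu,y).
\]
In particular $F(q)=q\,b(x,q)$ and $G(q)=(1-vq)b(q,y)$. Equation~\eqref{scalar} can now be written in either of the forms
\[
(1-px)F(u)+pxF(qu)=R(x,u),\qquad (1-py)G(u)+pyG(qu)=S(y,u).
\]
Hence $[u^k]F=r_k(x)/(1-x\sigma_k)$ and $[u^k]G=s_k(y)/(1-y\sigma_k)$, where $|x\sigma_k|,|y\sigma_k|<1$ by~\eqref{domain}. Evaluation at $u=q$ proves~\eqref{resum}. Finally, \eqref{eqZ} gives $(1-\sigma_k)[u^k]Z(u,1)=[u^k]\big(q^2u\,b(u,q)\big)$, whence~\eqref{resumZ}.
\end{proof}

The pole of $R$ at $u=1/v$ will produce the leading asymptotic term. The bracket in~\eqref{defR} contains terms of both signs, so we must check that this pole does not cancel.

\begin{lemma}\label{lem:const}
Define rational functions by $b_0(y)=\frac12$ and, for $w\ge1$,
\begin{equation}\label{rec}
b_w(y)=\frac{\big(2^{w+1}(1-y)+3y\big)\,b_{w-1}(y)-\big(2^{w-1}(2-3y)+y\big)\,b_{w-1}(y/2)}{2^{w+1}(1-y)+2y}.
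\end{equation}
The limit $\lambda:=\lim_{w\to\infty}b_w(\frac23)$ exists, and $\frac12\le b_w(\frac23)\le\lambda\le b_w(\frac23)\exp(2^{-w})$ for all~$w$. At $q=\frac12$,
\begin{equation}\label{defnu}
\lim_{u\to2/3}(1-\tfrac32u)R(1,u)=\frac\nu2,\qquad\hbox{where}\quad
\nu:=\frac{4\lambda}{9}\cdot\frac{(\frac13;\frac12)_\infty\,(\frac34;\frac12)_\infty}{(\frac12;\frac12)_\infty^2}>0.
\end{equation}
\end{lemma}

\begin{proof}
Set $q=\frac12$. Extracting the coefficient of $x^w$ in~\eqref{scalar} shows that $b_w(y)=[x^w]b(x,y)$ for $|y|<1$. Thus $b_w$ is nonnegative and nondecreasing on $[0,1)$. At $y=\frac23$ the recurrence reads
\[
b_w(\tfrac23)=b_{w-1}(\tfrac23)+\frac{b_{w-1}(\frac23)-b_{w-1}(\frac13)}{2^w+2}.
\]
Hence $1\le b_w(\frac23)/b_{w-1}(\frac23)\le1+2^{-w}$, which proves the claims about~$\lambda$.

By~\eqref{scalar}, for $0<x<1$ and $u=\frac23$, the bracket in~\eqref{defR} equals $\frac13(1-x)b(x,\frac23)$. By Abel's theorem this tends to $\lambda/3$ as $x\to1$. The bracket is continuous at $x=1$ by Lemma~\ref{lem:conv}. The limit in~\eqref{defnu} is therefore $\frac23\phi(\frac23)\cdot\lambda/3=\nu/2$.
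\end{proof}

Running the recurrence gives $\lambda\doteq0.59897$. We can now continue $\pa(q)$ beyond $|q|=\frac12$. Define $e_k(q)$ by
\begin{equation}\label{defE}
E(q,u)=\sum_{k\ge0}e_k(q)u^k:=p^3(pq+\varepsilon)R(1,u)-p^3S(1,u)-p^2q\varepsilon u\,b(u,q)+p^2q-p^4q^2b(q,q)+p\varepsilon^2 .
\end{equation}
For $k\ge3$, let $\zeta_k$ be the positive root of $\sigma_k(q)=1$. These roots decrease strictly to~$\frac12$, and $\zeta_3<0.55$.

\begin{theorem}\label{thm:gf}
The functions $e_k$ are analytic for $|q|\le0.55$, and the area generating function of prudent polygons is
\begin{equation}\label{gf}
\pa(q)=\frac{8(1-q)^4}{(1-2q)^3}\sum_{k\ge0}\frac{e_k(q)\,q^k}{1-2q+q^{k+1}}.
\end{equation}
The series converges uniformly on compact subsets of $\{|q|\le0.55\}\setminus\{\frac12,\zeta_3,\zeta_4,\ldots\}$. For all large $k$, the point $\zeta_k$ is a simple pole of $\pa(q)$. In particular, $\pa(q)$ is non-holonomic.
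\end{theorem}

\begin{proof}
For $|q|<\frac12$, substitute Lemma~\ref{lem:resum} with $x=y=1$ into~\eqref{PAb}. Since $\sigma_0=0$, the result is $\frac18\varepsilon^3\pa(q)=\sum_ke_kq^k/(1-\sigma_k)$. This is~\eqref{gf}, because $(1-q)\varepsilon=1-2q$ and $(1-q)(1-\sigma_k)=1-2q+q^{k+1}$.

By Lemma~\ref{lem:conv}, $E$ is analytic near the closed bidisc $|q|\le0.56$, $|u|\le0.58$. Cauchy's inequality gives $e_k(q)q^k=O((56/58)^k)$ uniformly there. For $k\le2$ the denominator in~\eqref{gf} has no zero in $|q|\le0.55$, as $\sigma_k(0.55)<1$. For $k\ge3$ we have $|q|^{k+1}<0.1\le|1-2q|$ on $|q|=0.55$. By Rouch\'e's theorem the denominator then has exactly one zero in the disc, which is~$\zeta_k$. The denominators tend uniformly to $1-2q$, and the convergence statement follows.

Again by Lemma~\ref{lem:conv}, the function $(1-vu)E(q,u)$ is analytic near $\{\frac12\}\times\{|u|\le\frac34\}$. Let $e(q)$ be its value at $u=1/v$. Subtracting the polar part of $E$, we find
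\[
e_k(q)=e(q)\,v^k+O\big((4/3)^k\big),
\]
uniformly for $q$ near~$\frac12$. Lemma~\ref{lem:const} gives $e(\frac12)=\nu/4>0$, so $e_k(\zeta_k)\ne0$ for large~$k$. Thus $\pa(q)$ has infinitely many poles, which is impossible for a solution of a linear differential equation with polynomial coefficients.
\end{proof}

\begin{rmk*}
The series~\eqref{gf} converges uniformly on the circles $|q|=\frac14$ and $|q|=0.55$. Applying the residue theorem between them, term by term, gives a formula with exponentially small relative error:
\[
\pa_n=\sum_{k\ge0}\big(\pi_k(n)\,2^n+d_k\,\zeta_k^{-n}\big)+O\big((20/11)^n\big).
\]
Here the polynomial $\pi_k$, of degree at most two, and the constant $d_k$ come from the poles of the $k$th term at $\frac12$ and~$\zeta_k$. The second summand is absent for $k\le2$.
\end{rmk*}

\section{\bf Asymptotics}\label{sec:asy}

Roughly speaking, the $k$th term of~\eqref{gf} contributes fully to $\pa_n$ when $k<\lg n$, and is damped when $k>\lg n$. The geometric part $(3/2)^k$ of $e_k(\frac12)$ then yields the leading term. The rest of $e_k(\frac12)$ depends on the Taylor coefficients of $b(u,\frac12)$ and $b(\frac12,u)$ at $q=\frac12$. By~\eqref{resum}, these two functions are series of the same kind as~\eqref{gf}, so the argument can be repeated at size~$\lg n$. The next theorem makes this precise.

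Let $\gamma=\lg\frac32$ and $\gamma_j=\gamma+2ij\pi/\log2$. With $\nu$ as in~\eqref{defnu}, set
\begin{equation}\label{KPsi}
K(\theta):=\frac{\pi\nu}{6\log2}\sum_{j\in\Z}\frac{e^{2ij\pi\theta}}{\sin(\pi\gamma_j)\,\Gamma(\gamma_j+3)},\qquad
\Psi(\theta):=\frac{\pi\nu}{8\log2}\sum_{j\in\Z}\frac{e^{2ij\pi\theta}}{\sin(\pi\gamma_j)\,\Gamma(\gamma_j+1)}.
\end{equation}

\begin{theorem}\label{thm:main}
The functions $K$ and $\Psi$ are smooth, positive and non-constant, with period~$1$. There is a continuous function $\Lambda:[1,\infty)\to\R$ satisfying the exact equation
\begin{equation}\label{Lam}
\Lambda(x)+\Lambda(\lg x)=x^\gamma\,\Psi(\lg x),\qquad x\ge2,
\end{equation}
such that the number of prudent polygons of area $n$ is
\begin{equation}\label{main}
\pa_n=2^nn^2\Big[n^\gamma K(\lg n)-\Lambda(\lg n)+O\big((\log n)^{\gamma-1}\big)\Big],\qquad n\to\infty.
\end{equation}
One has $\Lambda(x)=O(x^\gamma)$, and in particular $\pa_n\sim K(\lg n)\,2^nn^{1+\lg3}$.
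\end{theorem}

This proves $(\bf P_1)$. Comparison with~\cite[Th.~2]{BFG11} shows that the $j$th Fourier coefficient of $K$ is $\frac43\lambda\,\kappa_j/(\gamma_j+2)$, with $\kappa_j$ as in~\eqref{three}. Numerically, $K$ has mean $0.033485\ldots$, in agreement with the series estimate $0.033$, and its oscillations have amplitude about $1.3\cdot10^{-10}$.

\subsection{Singularity analysis and transfer.}
By a \emph{slit disc} we mean a domain $\{|z|<1+\eta\}\setminus[1,\infty)$ with $\eta>0$. We use the transfer theorem of Flajolet and Odlyzko~\cite{FO90}, \cite[Th.~VI.3]{FS09}, in the following form. Let $f$ be analytic in a slit disc, let $a>0$ and $\ell\in\{0,1\}$, and put $t=1-z$. If $f(z)=O(|t|^{-a}\log^\ell(1/|t|))$ as $t\to0$ with $|\arg t|\le3\pi/4$, then $[z^n]f=O(n^{a-1}\log^\ell n)$.

The next definition captures what~\eqref{resum} and~\eqref{gf} have in common.

\begin{definition}\label{def:adm}
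A function $f$ is \emph{admissible with scale} $c>0$ if it is analytic in a slit disc and, at the points of that domain close to $z=1$,
\begin{equation}\label{adm}
f(z)=\sum_{k\ge0}\frac{a_k(z)}{1+\tau(z)\rho(z)^{-k}},\qquad\hbox{where}\quad
\sum_{k\ge0}a_k(z)u^k=\frac{A(z,u)}{1-\omega(z)u}.
\end{equation}
Here $A$ is analytic near $\{1\}\times\{|u|\le\frac34\}$, and $\rho,\omega,\tau$ are analytic at $1$ with
\[
\rho(1)=\tfrac12,\qquad\omega(1)=\tfrac32,\qquad\tau(z)=c(1-z)+O\big((1-z)^2\big).
\]
The \emph{symbol} of this representation is the series $\hat f(u)=\sum_k\hat f_ku^k$ with $\hat f_k=a_k(1)$.
\end{definition}

For $m\in\{1,3\}$ and $x>0$, put $\Phi_m(x):=\int_0^1(1-s)^{m-1}xe^{-xs}\,ds$. Explicitly,
\[
\Phi_1(x)=1-e^{-x},\qquad\Phi_3(x)=1-\frac2x+\frac{2(1-e^{-x})}{x^2}.
\]
On $(0,\infty)$ these functions are positive and satisfy
\begin{equation}\label{Phi}
\Phi_m(x)=O(x),\qquad1-\Phi_m(x)=O(1/x),\qquad\Phi_m'(x)=O\big(\min(1,x^{-2})\big).
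\end{equation}

\begin{lemma}\label{lem:transfer}
If $f$ is admissible with scale $c$, then $[z^n]f(z)=O(n^{\gamma-1})$ and, for $m\in\{1,3\}$,
\begin{equation}\label{transfer}
\frac{(m-1)!}{n^{m-1}}\,[z^n]\frac{f(z)}{(1-z)^m}=\sum_{k\ge0}\hat f_k\,\Phi_m\Big(\frac{n}{c2^k}\Big)+O\big(n^{\gamma-1}\log n\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Freezing the parameters.} Subtracting the pole at $u=1/\omega(z)$ in~\eqref{adm} gives
\[
a_k(z)=A\big(z,1/\omega(z)\big)\,\omega(z)^k+O\big((4/3)^k\big),
\]
uniformly near $z=1$. The remainder is analytic in $z$, so its derivative obeys the same bound on a smaller neighbourhood. In particular $\hat f_k=O((3/2)^k)$, and
\[
f_0(z):=\sum_{k\ge0}\frac{\hat f_k}{1+c2^k(1-z)}
\]
is analytic in $\C\setminus[1,\infty)$.

Let $t=1-z\to0$ with $|\arg t|\le3\pi/4$. Then $|1+c2^kt|$ is bounded below by a constant multiple of $1+2^k|t|$. For $k\le|t|^{-1/2}$, it follows that
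\[
a_k(z)=\hat f_k+O\big((k+1)|t|(3/2)^k\big),\qquad
1+\tau\rho^{-k}=(1+c2^kt)\big(1+O((k+1)|t|)\big).
\]
For $k>|t|^{-1/2}$ and $t$ small, we have $|\tau\rho^{-k}|\ge2$ and $|\rho\omega|\le\frac45$. The $k$th terms of $f$ and $f_0$ are then $O(|t|^{-1}(4/5)^k)$, and these terms sum to $O(|t|)$. Splitting the remaining sums at $k=\lg(1/|t|)$, we get $f_0(z)=O(|t|^{-\gamma})$ and
\[
f(z)-f_0(z)=O\bigg(|t|\sum_{k\ge0}\frac{(k+1)(3/2)^k}{1+2^k|t|}\bigg)=O\Big(|t|^{1-\gamma}\log\frac1{|t|}\Big).
\]
The transfer theorem now gives $[z^n]f=O(n^{\gamma-1})$. It also shows that it suffices to prove~\eqref{transfer} for~$f_0$.

\smallskip
\emph{Coefficients of $f_0$.} Put $\alpha=1/(c2^k)$ and $\mu=\log(1+\alpha)$. Then
\[
[z^j]\frac1{1+(1-z)/\alpha}=\frac{\alpha}{(1+\alpha)^{j+1}}=\int_j^{j+1}\mu e^{-\mu s}\,ds.
\]
For $0\le j\le s\le j+1\le n$, we also have
\[
\frac{(m-1)!}{n^{m-1}}\,[z^{n-j}](1-z)^{-m}=\Big(1-\frac sn\Big)^{m-1}+O\Big(\frac1n\Big).
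\]
Multiply these expressions and sum over $j<n$. The remaining term $j=n$ of the convolution is $O(\mu e^{-\mu n})$. Uniformly in $k$, we obtain
\[
\frac{(m-1)!}{n^{m-1}}\,[z^n]\frac{(1-z)^{-m}}{1+(1-z)/\alpha}=\Phi_m(n\mu)+O\big(\min(\alpha,1/n)\big).
\]
Since $\alpha-\mu=O(\alpha^2)$ and $\alpha/\mu$ is bounded, the last estimate in~\eqref{Phi} lets us replace $\Phi_m(n\mu)$ by $\Phi_m(n\alpha)$ within the same error. Finally, $\sum_k(3/2)^k\min(2^{-k},1/n)=O(n^{\gamma-1})$.
\end{proof}

\subsection{Harmonic sums.}
The geometric part of a symbol leads to the sums
\[
H_m(x):=\sum_{k\in\Z}(3/2)^k\,\Phi_m(x2^{-k}),\qquad x>0.
\]
By~\eqref{Phi} they converge locally uniformly. They are positive, and $H_m(2x)=\frac32H_m(x)$. Their evaluation is a standard Mellin computation~\cite{FGD95}.

\begin{lemma}\label{lem:H}
One has $\nu H_3(x/2)=8x^\gamma K(\lg x)$ and $\nu H_1(x)=8x^\gamma\Psi(\lg x)$. The functions $K$ and $\Psi$ are smooth, positive and non-constant.
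\end{lemma}

\begin{proof}
The function $\theta\mapsto2^{-\gamma\theta}H_m(2^\theta)$ is continuous and has period~1. Unfolding the sum over $k$ shows that its $j$th Fourier coefficient is
\[
\frac1{\log2}\int_0^\infty\Phi_m(x)\,x^{-\gamma_j-1}\,dx
=\frac{\Gamma(1-\gamma_j)}{\log2}\int_0^1(1-s)^{m-1}s^{\gamma_j-1}\,ds
=\frac{\pi\,(m-1)!}{\log2\,\sin(\pi\gamma_j)\,\Gamma(\gamma_j+m)}.
\]
These coefficients are all nonzero, and they decay geometrically in $|j|$ by Stirling's formula. It remains to compare with~\eqref{KPsi}, using $H_3(x/2)=\frac23H_3(x)$ and $\nu>0$.
\end{proof}

The rest of a symbol enters through its partial sums. Let $\A$ be the space of power series $F(u)=\sum_kF_ku^k$ with $F_k=O((k+1)^{\gamma-1})$. For real $x\ge1$, write
\[
\Sigma_x[F]:=\sum_{0\le k\le x}F_k.
\]

\begin{lemma}\label{lem:sums}
Let $F\in\A$, let $\psi$ be analytic near the closed unit disc, and fix $c>0$. Then $\psi F\in\A$, and
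\begin{align}
\Sigma_x[\psi F]&=\psi(1)\,\Sigma_x[F]+O(x^{\gamma-1}),\label{mult}\\
\sum_{k\ge0}F_k\,\Phi_m(2^{x-k}/c)&=\Sigma_x[F]+O(x^{\gamma-1}).\label{smooth}
\end{align}
\end{lemma}

\begin{proof}
For fixed $0<r<1$, splitting the sum at $k=x/2$ shows that
\begin{equation}\label{convol}
\sum_{k\ge0}(k+1)^{\gamma-1}r^{|x-k|}=O(x^{\gamma-1}).
\end{equation}
The coefficients of $\psi$ decay geometrically, so~\eqref{convol} gives $\psi F\in\A$. For the same reason $\frac{\psi(u)-\psi(1)}{1-u}F(u)\in\A$, and this is~\eqref{mult}. By~\eqref{Phi}, $\Phi_m(2^{x-k}/c)$ differs from the indicator of $\{k\le x\}$ by $O(2^{-|x-k|})$. Thus~\eqref{smooth} also follows from~\eqref{convol}.
\end{proof}

\begin{prop}\label{prop:step}
Let $f$ be admissible with scale $c$ and symbol $N(u)/(1-\frac32u)$, where $N\in\A$. For $m\in\{1,3\}$,
\[
\frac{(m-1)!}{n^{m-1}}\,[z^n]\frac{f(z)}{(1-z)^m}=N(\tfrac23)\,H_m(n/c)-2\,\Sigma_{\lg n}[N]+O\big((\log n)^{\gamma-1}\big).
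\]
\end{prop}

\begin{proof}
Write $\hat f(u)=N(\frac23)/(1-\frac32u)+F(u)$ and apply Lemma~\ref{lem:transfer}. Since $\sum_{k<0}(3/2)^k=2$, the first part of the symbol contributes
\[
N(\tfrac23)\big(H_m(n/c)-2\big)+O(1/n).
\]
The second part has coefficients $F_k=-\sum_{j>k}N_j(2/3)^{j-k}$, so $F\in\A$. By~\eqref{smooth}, it contributes $\Sigma_{\lg n}[F]+O((\log n)^{\gamma-1})$. Applying~\eqref{mult} to the identity $(1-\frac32u)F=N-N(\frac23)$ gives
\[
\Sigma_x[F]=2N(\tfrac23)-2\,\Sigma_x[N]+O(x^{\gamma-1}).
\]
The two constants $\pm2N(\frac23)$ cancel when the contributions are added.
\end{proof}

\subsection{The recurrence from $n$ to $\lg n$.}
We now consider $b,R,S$ and $\phi$ at $q=\frac12$, and set
\[
U(z):=b(z,\tfrac12),\qquad V(z):=b(\tfrac12,z),\qquad\beta:=b(\tfrac12,\tfrac12),\qquad
W(z):=U(z)-V(z)+2-\beta.
\]
The combination $W$ is chosen so that its symbol is proportional to that of the area generating function.

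\begin{prop}\label{prop:self}
The function $W$ is admissible with scale~$1$, and the function $4(1-z)^3\pa(z/2)$ is admissible with scale~$2$. They have the same symbol $N(u)/(1-\frac32u)$, where
\begin{equation}\label{self}
N\in\A,\qquad N(\tfrac23)=\nu,\qquad2\,\Sigma_x[N]=\Sigma_x[W]+O(x^{\gamma-1}).
\end{equation}
Moreover, $W\in\A$.
\end{prop}

\begin{proof}
\emph{Admissibility.} At $q=\frac12$, Lemma~\ref{lem:conv} shows that $(1-\frac32u)R(z,u)$ and $S(z,u)$ are analytic for $|z|<2$, $|u|<1$. Hence $r_k(z)$ and $s_k(z)$ are $O((3/2)^k)$, locally uniformly in $|z|<2$. The denominators $1-z\sigma_k=1-z(1-2^{-k})$ are bounded away from zero on compact subsets of $\C\setminus[1,\infty)$, uniformly in~$k$. The series~\eqref{resum} therefore continue $U$ and $V$ to a slit disc. Near $z=1$ they read
\[
U(z)=\frac2z\sum_{k\ge0}\frac{r_k(z)}{1+2^k\tau(z)},\qquad
V(z)=\frac4z\sum_{k\ge0}\frac{s_k(z)}{1+2^k\tau(z)},\qquad\tau(z)=\frac{1-z}z.
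\]
So $U$ and $V$ are admissible with scale~1, with $\rho\equiv\frac12$ and $\omega\equiv\frac32$. By Lemma~\ref{lem:transfer}, the series $U$, $V$ and $W$ lie in~$\A$. The constant $2-\beta$ is accommodated by adding $(2-\beta)(1+\tau(z))$ to $a_0(z)$. Thus $W$ is admissible, with symbol
\[
\hat W(u)=2R(1,u)-4S(1,u)+2-\beta.
\]

Next, with $q=z/2$, Theorem~\ref{thm:gf} shows that
\[
4(1-z)^3\pa(z/2)=\frac{32(1-q)^4}{q}\sum_{k\ge0}\frac{e_k(q)}{1+\frac{1-2q}{q}\,q^{-k}}
\]
is analytic in a slit disc. We saw in the proof of that theorem that $(1-vu)E(q,u)$ is analytic near $\{\frac12\}\times\{|u|\le\frac34\}$. So this function is admissible, with $\rho=q$, $\omega=v$ and $\tau=2(1-z)/z$. Its scale is~2, and its symbol is $4E(\frac12,u)$. By~\eqref{defE}, this symbol equals $\hat W(u)$.

\smallskip
\emph{The common symbol.} Put $N(u)=(1-\frac32u)\hat W(u)$. Lemma~\ref{lem:const} gives $N(\frac23)=\nu$. By~\eqref{defR} and~\eqref{defS},
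\[
N(u)=\frac{u\,\phi(u)}2\Big[2-uV(u)-uV(\tfrac u2)\Big]
-\big(1-\tfrac32u\big)\Big\{\phi(u)\Big[2+uU(u)-uU(\tfrac u2)\Big]-2+\beta\Big\}.
\]
The functions $\phi(u)$, $U(u/2)$ and $V(u/2)$ are analytic for $|u|<\frac43$, and their values at $u=1$ are $1$, $\beta$ and~$\beta$. Apply Lemma~\ref{lem:sums} with $F=1$, $F=U$ and $F=V$. We conclude that $N\in\A$ and
\[
\Sigma_x[N]=\tfrac12\big(2-\Sigma_x[V]-\beta\big)+\tfrac12\Sigma_x[U]+O(x^{\gamma-1})=\tfrac12\Sigma_x[W]+O(x^{\gamma-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims on $K$ and $\Psi$ are in Lemma~\ref{lem:H}. Put $L(n)=\frac18\Sigma_n[W]$ for integers $n\ge1$, and extend $L$ to $[1,\infty)$ by linear interpolation. Since $W\in\A$, the slope of $L$ at $x$ is $O(x^{\gamma-1})$, and $L(x)=\frac18\Sigma_x[W]+O(x^{\gamma-1})$.

We apply Proposition~\ref{prop:step} twice, using~\eqref{self} and Lemma~\ref{lem:H} each time. With $f=4(1-z)^3\pa(z/2)$, $c=2$ and $m=3$, it gives
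\begin{equation}\label{first}
\frac{\pa_n}{2^nn^2}=n^\gamma K(\lg n)-L(\lg n)+O\big((\log n)^{\gamma-1}\big).
\end{equation}
With $f=W$, $c=1$ and $m=1$, it gives
\begin{equation}\label{second}
L(n)=n^\gamma\,\Psi(\lg n)-L(\lg n)+O\big((\log n)^{\gamma-1}\big).
\end{equation}
Each of the three main terms of~\eqref{second} varies by $O(n^{\gamma-1})$ on $[n,n+1]$. Hence~\eqref{second} holds for all real $n\ge2$. In other words, the continuous function
\[
D(x):=L(2^x)+L(x)-2^{\gamma x}\Psi(x)
\]
is $O(x^{\gamma-1})$ on $[1,\infty)$.

Given $x\ge1$, let $x_0=x$ and $x_{i+1}=2^{x_i}$, and define
\[
\Lambda(x):=L(x)-\sum_{i\ge0}(-1)^iD(x_i).
\]
We have $2^x\ge\frac32x$, so that $x_i\ge(3/2)^ix$. As $\gamma<1$, the series converges uniformly and its sum is $O(x^{\gamma-1})$. Thus $\Lambda$ is continuous and may replace $L$ in~\eqref{first}, which proves~\eqref{main}. By telescoping,
\[
\Lambda(2^x)+\Lambda(x)=L(2^x)+L(x)-D(x)=2^{\gamma x}\Psi(x),
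\]
which is~\eqref{Lam}. Finally, iterate~\eqref{Lam} until the argument falls in $[1,2)$, where $\Lambda$ is bounded. Since $\lg x\le\frac23x$, the terms so produced are dominated by a geometric series, and $\Lambda(x)=O(x^\gamma)$.
\end{proof}

Unwinding~\eqref{Lam} yields the expansion announced in the introduction.

\begin{theorem}\label{thm:tower}
For $n\ge2$, let $\ell_1=\lg n$ and $\ell_{k+1}=\lg\ell_k$, and let $d(n)$ be the first index $d$ with $\ell_d<2$. Then
\begin{equation}\label{tower}
\pa_n=2^nn^2\bigg[n^\gamma K(\ell_1)+\sum_{k=1}^{d(n)-1}(-1)^k\,\ell_k^{\,\gamma}\,\Psi(\ell_{k+1})+O(1)\bigg].
\end{equation}
If the sum is instead restricted to $k<d$, for a fixed $d\ge1$, then for large $n$ the remainder inside the bracket has sign $(-1)^d$ and exact order~$\ell_d^{\,\gamma}$.

In particular, no function $\Xi$ of period~$1$ satisfies $\pa_n=2^nn^{1+\lg3}\,\Xi(\lg n)+O(2^nn^2)$, and $(\bf P_2)$ is false.
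\end{theorem}

\begin{proof}
For $1\le d\le d(n)$, repeated use of~\eqref{Lam} gives
\[
-\Lambda(\ell_1)=\sum_{k=1}^{d-1}(-1)^k\ell_k^{\,\gamma}\,\Psi(\ell_{k+1})+(-1)^d\Lambda(\ell_d).
\]
For $d=d(n)$ we have $\ell_d\in[1,2)$, and~\eqref{tower} follows from~\eqref{main}. For fixed $d$, use the estimate $\Lambda(x)=x^\gamma\Psi(\lg x)+O((\log x)^\gamma)$ and the fact that $\Psi$ lies between two positive constants.

Suppose that $\Xi$ exists, and take $n=2^j$. Then $(3/2)^j\big(K(0)-\Xi(0)\big)=\Lambda(j)+O(1)$. The right side has exact order $j^\gamma$, while the left side is either zero or exponentially large. This is a contradiction. Prediction $(\bf P_2)$ would provide such a $\Xi$, with the even smaller error $O(2^nn^{\lg3}\log n)$.
\end{proof}

\begin{rmk*}
If the sum over the symbol is left unevaluated, the error term saves a power of~$n$. Lemma~\ref{lem:transfer} and Proposition~\ref{prop:self} give
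\[
\pa_n=2^{n-1}n^2\sum_{k\ge0}e_k(\tfrac12)\,\Phi_3\Big(\frac n{2^{k+1}}\Big)+O\big(2^nn^{\lg3}\log n\big).
\]
The relative error here is $O(n^{-1}\log n)$, as in the 3-sided estimate of~\cite[Th.~2]{BFG11}.
\end{rmk*}

\section{\bf Conclusions}\label{sec:conclu}

\emph{Classification by area.}
The nature of the generating function and the asymptotic number of polygons are now known for each of the three non-trivial classes.
\begin{center}\small
\begin{tabular}{lcll}
\hline\hline
\em Polygons (area) & \em Generating function & \em Asymptotic number & \em References\\
\hline
2-sided & rational & $2^n$ & \cite{BFG11}\\
3-sided & non-holonomic & $(\hbox{periodic in }\lg n)\cdot2^nn^{\lg3}$ & \cite{BFG11}\\
unrestricted & non-holonomic & $K(\lg n)\cdot2^nn^{1+\lg3}$ & Theorems~\ref{thm:gf}--\ref{thm:tower}\\
\hline\hline
\end{tabular}
\end{center}
In particular, the proportion of prudent polygons of area $n$ that are 3-sided has exact order~$1/n$. In one respect the unrestricted case remains less explicit than the 3-sided one. The numerators in~\eqref{gf} are expressed through the convergent series~$b$, and the constant $\lambda$ through the geometrically convergent recurrence~\eqref{rec}. We have no closed form for either.

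\smallskip
\emph{Origin of the iterated logarithms.}
The following picture is only heuristic, but it matches the proof. A large polygon typically ends with a long run of bottom rows, then one of columns, then one of top rows. These account for the factor $(1-2q)^{-3}$ in~\eqref{gf}. The bound on the length of a row or column is felt over a run of length about $n$ only if the relevant side of the bounding rectangle is shorter than about~$\lg n$. Correcting for such narrow rectangles is a problem of the same kind at size~$\lg n$, with the roles of width and height exchanged. That correction needs its own correction at size $\lg\lg n$, and so on, with alternating signs. Terms that vary this slowly are very hard to tell from constants in series data, which may explain why $(\bf P_2)$ looked plausible.

\end{document}
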